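# Mixing of the No-U-Turn Sampler from a cold start in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The No-U-Turn Sampler (NUTS) is a Hamiltonian Monte Carlo method that chooses its own trajectory lengths. Its known mixing bounds either start the chain near equilibrium or grow linearly in the logarithm of the initial density, which for practical initializations is of the order of the dimension $N$. We remove this restriction for smooth targets that satisfy a log-Sobolev inequality with condition number $\kappa$. From a cold start, NUTS mixes in total variation in $\widetilde O(\kappa)$ transitions, for both standard selection rules and with no hypothesis on where U-turns occur. For fixed $\kappa$, a step size of order $N^{-3/4}$, up to logarithms, always suffices. For a class containing Gaussian targets and logistic regression posteriors, $N^{-1/2}$ suffices, and the resulting cost of $N^{1/2}$ gradient evaluations is optimal up to logarithms. From a typical cube of exponentially small side, $N^{-1/4}$ suffices. The proof bounds an exponential moment of the log acceptance ratio under the invariant measure and deduces that one binary digit of the selected index is nearly independent of the rest of the transition. Hypercontractivity converts this independence into contraction of relative entropy.

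## 1. Introduction

Many computations in statistics require samples from a density $\pi\propto e^{-U}$ on $\mathbb R^N$ with $N$ large. A Markov chain used for this purpose must first reach the region where $\pi$ concentrates and then explore it. This paper concerns the dimension dependence of the two tasks together, for the No-U-Turn Sampler [14], the default algorithm in Stan, PyMC and related software.

Write $g=\nabla U$ and $H(x,v)=U(x)+\frac12|v|^2$. The leapfrog map $\Phi(x,v)=(x',v')$ with step size $h$ is
$$x'=x+hv-\tfrac{h^2}{2}g(x),\qquad v'=v-\tfrac h2\big(g(x)+g(x')\big).\tag{1.1}$$
For Gaussian $v$, the point $x'$ is the proposal of the Metropolis-adjusted Langevin algorithm (MALA), and the energy error
$$\Delta=H\circ\Phi-H\tag{1.2}$$
is minus its log acceptance ratio. NUTS iterates $\Phi$ until the trajectory turns back. It then selects one of the computed states using the weights $e^{-H}$. Both the length of the trajectory and the selection depend on the current state.

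For Metropolis algorithms, the dependence of the accept–reject decision on the state is well understood at equilibrium. Product targets are treated in [21] for MALA and in [4] for Hamiltonian Monte Carlo (HMC). Pillai, Stuart and Thiéry [19] reached nonproduct targets by bounding the moments of the log acceptance ratio under the invariant measure. They deduced that the decision asymptotically decouples from the position and the noise, so that MALA inherits the behavior of a simpler dynamics. Away from equilibrium, smaller steps are needed [11].

The theory of NUTS is more recent. Invariance and qualitative ergodicity are established in [12]. Bou-Rabee and Oberdörster [9] obtained the first mixing bound, of $\widetilde O(N^{1/4})$ gradient evaluations, for the standard Gaussian started near its shell of concentration. This was extended to two-scale Gaussians in [17] and to biased progressive selection in [13].

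The closest work beyond Gaussians is by Balasubramanian [3]. For strongly log-concave targets and an initial law $\nu\le M\pi$, it gives bounds of order $(1+a_\star^2\kappa^2)\log(M/\varepsilon)$ and $(1+a_\star^4\kappa^3)\log(M/\varepsilon)$ transitions for the two selection rules. Here $a_\star$ is a normalized trajectory length, and the U-turn statistics are assumed to satisfy sign and concentration conditions.

An initial law chosen without detailed knowledge of $\pi$ typically has $\log M$ of order $N$. We call this a *cold start*. The bounds of [3] then give order $N$ transitions. We know of no polylogarithmic bound from a cold start, even for the standard Gaussian. Results without a warm start exist for samplers whose trajectory lengths do not depend on the state [7, 15, 16, 18], and warm starts can be produced by a separate algorithm [24]. These results do not cover NUTS, whose trajectories can be long, noncontracting and of state-dependent length.

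Our main contribution is a mixing bound for NUTS that depends on $M$ only through $\log\log M$, as long as $\log M$ is of order $N$. It needs neither convexity nor any condition on the U-turn statistics. We also identify the optimal dimension dependence from a cold start.

Like [19], we estimate (1.2) under the invariant measure, and use the estimate to decouple the algorithm's decision from its state. Two ingredients let this work far from equilibrium. We prove an exponential moment bound, which survives a change of measure of large entropy. We also decouple only a single binary digit of the decision, which is enough to force entropy to decay.

Section 2 sets out the assumptions and results. Section 3 derives the main theorem from three estimates, which are proved in Section 4 together with the lower bound. Section 5 lists open questions.

## 2. Main theorem

We describe the targets in Section 2.1 and the algorithm in Section 2.2. Section 2.3 explains the scales of the step size, and Section 2.4 states the results. We use the following notation.

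- $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms, and $\|\cdot\|_p$ is the $L^p$ norm under $\pi$ or under $\mu=\pi\otimes\mathrm N(0,\mathrm{Id})$.
- $\alpha\lesssim\beta$ means $\alpha\le C\beta$, and $\asymp$ denotes a two-sided bound. Constants depend only on $\gamma$ below, and on $\Gamma$ when Assumption 2.2 is used.
- $\widetilde O$ hides powers of $\log(N\kappa/\varepsilon)$.

### 2.1. Target measure

We choose the unit of length so that $g$ is 1-Lipschitz.

**Assumption 2.1.** The potential $U$ is $C^3$, and there are $\kappa\ge1$ and $\gamma\ge0$ such that:

1. *Log-Sobolev inequality:* $\operatorname{Ent}_\pi(f^2)\le2\kappa\int|\nabla f|^2d\pi$ for all smooth $f$.
2. *Smoothness:* $\|\nabla^2U(x)\|\le1$ and $\|\nabla^3U(x)[u]\|_F\le\gamma|u|$ for all $x,u$.

The first condition holds if $\nabla^2U\succeq\kappa^{-1}\mathrm{Id}$. The second is the regularity used in [3, 10]. Our sharpest result uses one further condition.

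**Assumption 2.2.** There are finitely many vectors $\theta_l$ with $\sum_l\theta_l\theta_l^\top\preceq\mathrm{Id}$, and functions $\chi_l\ge0$ with $\int_{\mathbb R}\chi_l\le\Gamma$, such that
$$|\nabla^3U(x)[u,u,u]|\le\sum_l\chi_l(\theta_l\cdot x)\,|\theta_l\cdot u|^3\qquad\text{for all }x,u.$$

**Remark 2.3.** Suppose that $U$ is a quadratic plus $\sum_l\psi_l(\theta_l\cdot x)$. Then one may take $\Gamma=\max_l\|\psi_l'''\|_{L^1}$. One may also take $\gamma=\max_l\|\psi_l'''\|_\infty$, because $\|\sum c_l\theta_l\theta_l^\top\|_F^2\le\sum c_l^2$. This covers all Gaussians, and logistic regression with a Gaussian prior.

### 2.2. The algorithm

Fix $h>0$ and a maximal depth $K\ge1$. From $x$, draw $v\sim\mathrm N(0,\mathrm{Id})$ and set $(x_i,v_i)=\Phi^i(x,v)$. An integer interval $[i,j]$ has a *U-turn* if
$$\min\{v_i\cdot(x_j-x_i),\ v_j\cdot(x_j-x_i)\}<0.$$

Starting from $\{0\}$, the algorithm repeatedly tries to double the current interval $A$. It chooses an adjacent interval $A'$ of the same length, on the left or the right with equal probability. It stops and returns $A$ as the *orbit* in any of three cases:

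- $|A|=2^K$;
- $A$ has a U-turn;
- $A'$, or an interval obtained from $A'$ by repeated halving, has a U-turn.

Otherwise it replaces $A$ by $A\cup A'$.

Let $w_i=e^{-H(x_i,v_i)}$ and $w(A)=\sum_{i\in A}w_i$. The next position is $x_j$, where $j$ is chosen by one of two rules [5].

- *Multinomial selection* draws $j$ from the orbit with probability proportional to $w_j$.
- *Biased progressive selection* starts with $j=0$. At each successful doubling, with probability $1\wedge w(A')/w(A)$, it replaces $j$ by an index drawn from $A'$ proportionally to $w$.

We write $P$ for either kernel. A transition costs at most $2^K$ gradient evaluations.

The following form of the transition expresses the symmetry used in [12, 14]. Drawing all $K$ directions in advance amounts to drawing the location $I$ of the initial state uniformly from $\{0,\dots,2^K-1\}$. Relabel the states as $y_i=\Phi^{i-I}(x,v)$, with $w_i=e^{-H(y_i)}$. The orbit is then the largest dyadic interval containing $I$ in which no proper dyadic subinterval has a U-turn. Given $y_0$, these orbits partition $\{0,\dots,2^K-1\}$.

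Let $J$ be the selected index and $S(i,j)=\mathbb P(J=j\mid y_0,I=i)$. For $i\ne j$ in one orbit $O$, the two rules give respectively
$$S(i,j)=\frac{w_j}{w(O)}\qquad\text{and}\qquad S(i,j)=\frac{w_j}{w(A)\vee w(A')}\prod_{B}\Big(1-\frac{w(B')}{w(B)}\Big)^+.\tag{2.1}$$
Here $A,A'$ are the halves of the smallest dyadic interval containing $i$ and $j$. The product is over dyadic $B$ with $A\cup A'\subseteq B\subsetneq O$, and $B'$ is the sibling of $B$. In both cases
$$w_iS(i,j)=w_jS(j,i).\tag{2.2}$$

Write $Z=y_I=(X,V)$ and $Z'=y_J$, and let $X'$ be the position of $Z'$. Let $\bar{\mathbb P}$ be the law of the whole transition when $X\sim\pi$. Since $\Phi$ preserves volume, $(y_0,I)$ has density proportional to $w_I$. By (2.2), the pair $(y_0,J)$ has the same law. Hence
$$\text{under }\bar{\mathbb P},\quad Z'\sim\mu\ \text{ and }Z'\text{ is independent of }J.\tag{2.3}$$
In particular, $\pi P=\pi$.

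### 2.3. Two scales for the step size

This subsection is informal. For the standard Gaussian,
$$H(x_j,v_j)-H(x_0,v_0)=\tfrac{h^2}{8}\big(|x_j|^2-|x_0|^2\big).\tag{2.4}$$
At equilibrium, $|x_j|^2$ fluctuates by $N^{1/2}$, so the weights are comparable when $h\lesssim N^{-1/4}$. From a cold start, $|x_j|^2$ has to change by order $N$, which suggests $h\lesssim N^{-1/2}$.

A start at a typical point of $\pi$ has a very large density with respect to $\pi$, yet the first scale should apply to it. To cover both situations, we consider a family of initial laws and bound separately the density of each member and the density of their mixture.

### 2.4. Statement of main theorem

**Theorem 2.4 (Main theorem).** *Let Assumption 2.1 hold. There are constants $c,C>0$ with the following property. Let $\varepsilon\in(0,\frac14]$, $M\ge3$ and $M_0\ge1$. Let $(\nu_\omega)$ be a finite or countable family of probability measures, with probability weights $(\alpha_\omega)$, such that*
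$$\nu_\omega\le M\pi\ \text{ for all }\omega,\qquad\sum_\omega\alpha_\omega\nu_\omega\le M_0\pi.$$
*Put $q=\log(\kappa M_0\varepsilon^{-1}\log M)$ and $\kappa_q=\kappa(1+q/N)$. Suppose that*
$$N\ge C\log(2\kappa_q),\qquad2^Kh\ge1,\qquad h^2\sqrt N+h\le\frac{c}{\kappa_q\log(2\kappa_q)},\tag{2.5}$$
*and that at least one of the following holds:*

*(a) $q\,(h^2\sqrt N+h)\le c$;*

*(b) $h^2(N+q)^{3/2}\le c$;*

*(c) Assumption 2.2 holds and $h^2(N+q)\le c$.*

*Then, for both selection rules,*
$$\sum_\omega\alpha_\omega\|\nu_\omega P^k-\pi\|_{\rm TV}\le\varepsilon\qquad\text{for all }k\ge C\kappa_q\log\log(M/\varepsilon)\log(1/\varepsilon).$$

The next two corollaries retain the first two conditions of (2.5).

**Corollary 2.5 (Cold start).** *Let $\nu\le M\pi$ with $\log M=\widetilde O(N)$. An example is $\nu=\mathrm N(x^*,\mathrm{Id})$, where $x^*$ minimizes $U$. Then $\|\nu P^k-\pi\|_{\rm TV}\le\varepsilon$ after $k=\widetilde O(\kappa)$ transitions, for every $h\le h_0$, where*
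$$h_0^{-1}=\widetilde O(N^{3/4}+\kappa)\ \text{ in general},\qquad h_0^{-1}=\widetilde O(N^{1/2}+\kappa)\ \text{ under Assumption 2.2}.$$

**Corollary 2.6 (Start from a typical cube).** *Partition $\mathbb R^N$ into a grid of cubes $B$ of side $\sigma\le1$, and let $\pi_B=\pi(\cdot\mid B)$. Then*
$$\sum_B\pi(B)\|\pi_BP^k-\pi\|_{\rm TV}\le\varepsilon$$
*after $k=\widetilde O(\kappa)$ transitions, for every $h\le h_0$, where $h_0^{-1}=\widetilde O(\kappa^{1/2}N^{1/4}+\kappa)$. Here $\widetilde O$ also hides powers of $\log\log(20/\sigma)$.*

**Theorem 2.7 (Lower bound).** *Let $\pi=\mathrm N(0,\mathrm{Id})$ and let the initial position satisfy $|x|^2\le N/4$. Allow $h$ and $K$ to be chosen before each transition as arbitrary functions of the past. With probability tending to one as $N\to\infty$, uniformly in these choices, every position output within the first $\frac1{50}\sqrt{N/\log N}$ gradient evaluations satisfies $|x|^2<N/2$.*

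These results have two consequences.

- The bound on the number of transitions holds for arbitrarily large $K$. It does not require the trajectory length to concentrate, or a U-turn to be detected at all.
- Let $\bar T=2^Kh$ and $h=h_0$. Under Assumption 2.2, a cold start costs $\widetilde O(\bar T\kappa(N^{1/2}+\kappa))$ gradient evaluations. The uniform law on $\{|x|^2\le N/4\}$ is a cold start for the standard Gaussian, and $\pi(|x|^2<N/2)\to0$. So for fixed $\kappa$ and $\bar T$, the exponent $1/2$ is optimal, and adapting the step size cannot lower it.

## 3. Proof of main theorem

Section 3.1 describes the argument, and Section 3.2 proves a general entropy inequality. Sections 3.3 and 3.4 combine it with the estimates of Section 4.

### 3.1. Proof strategy

Neither the leapfrog flow nor the index selection increases relative entropy on the enlarged space of the variables $(y_0,I)$. We must show that a fixed fraction of it is lost when the velocity is discarded.

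Fix a power of two $n$ with $4n\le2^K$, and put $t=nh$. For an index $j$, let $j^*$ be obtained by flipping the binary digit of weight $n$, so that $j^*=j\pm n$. Let $X''$ be the position of $y_{J^*}$.

If the weights vary little over $O(n)$ steps, this digit of $J$ is nearly a fair coin, independent of everything else. Then $X'$ and $X''$ have nearly the same law. But two positions separated by a time $t$ cannot both carry all of the entropy, since the velocity at one of them is essentially the difference between the two. Hypercontractivity quantifies this. The argument is indifferent to how far $J$ is from $I$.

To make the first step exact, we use an additional uniform variable to define an event $\mathcal A$ with
$$\mathbb P(\mathcal A\mid y_0,I,J)=1\wedge\frac{S(I,J^*)}{S(I,J)}.$$
Then $\mathbb P(J=j,\mathcal A\mid y_0,I)=S(I,j)\wedge S(I,j^*)$, which is invariant under $j\mapsto j^*$. Thus, for every initial law,
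$$\mathbb P(X'\in\cdot\,,\mathcal A)=\mathbb P(X''\in\cdot\,,\mathcal A).\tag{3.1}$$

The probability of $\mathcal A^c$ will be controlled by two functions of $z=(x,v)$:
$$r(z)^2=|v|^2+|g(x)|^2,\qquad\mathcal E(z)=\max_{|i|,|j|\le1/h}|H(\Phi^iz)-H(\Phi^jz)|.$$

### 3.2. General entropy contraction

The next proposition applies to any transition with the three listed properties. It rests on the duality between hypercontractivity and entropy inequalities [1].

**Proposition 3.1 (General entropy contraction).** *Let $X,X',X''$ be random points and $\mathcal A$ an event under a law $\bar{\mathbb P}$. Let $f$ be a bounded probability density with respect to $\pi$, and set $\mathbb P=f(X)\bar{\mathbb P}$. Let $\rho,\eta\in(0,1)$, and assume:*

1. *Invariance: $X\sim\pi$ and $X'\sim\pi$ under $\bar{\mathbb P}$.*
2. *Symmetry: (3.1) holds under $\mathbb P$.*
3. *Hypercontractivity: there are $a,b>0$ with $a+b=(1-\rho)^{-1}$ such that $\bar{\mathbb E}[F(X')^aF(X'')^b]\le e^\eta$ for every probability density $F$ with respect to $\pi$.*

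*Let $D$ and $D'$ be the relative entropies with respect to $\pi$ of the laws of $X$ and $X'$ under $\mathbb P$. Then*
$$D'\le(1-\rho)D+\rho\,\mathbb E[1_{\mathcal A^c}\log^+f(X)]+2\eta+\mathbb P(\mathcal A^c)\log(1/\eta).\tag{3.2}$$

*Proof.* Let $f'$ be the density of $X'$ under $\mathbb P$, and put $\vartheta=\mathbb P(\mathcal A^c)$. Both $f$ and $f'$ are bounded, so $\log f(X)$ and $\log f'(X')$ are $\mathbb P$-integrable. For an event $\mathcal C$ and a variable $Y\ge0$, Jensen's inequality gives
$$\mathbb E[1_{\mathcal C}\log Y]\le\mathbb E[1_{\mathcal C}\log f(X)]+\mathbb P(\mathcal C)\log\frac{\bar{\mathbb E}Y}{\mathbb P(\mathcal C)}.$$
Take $\mathcal C=\mathcal A$ and $Y=f'(X')^af'(X'')^b$. Assumptions 2 and 3, together with $-(1-\vartheta)\log(1-\vartheta)\le\vartheta$, give
$$\mathbb E[1_{\mathcal A}\log f'(X')]\le(1-\rho)\mathbb E[1_{\mathcal A}\log f(X)]+\eta+\vartheta.$$
Take next $\mathcal C=\mathcal A^c$ and $Y=f'(X')$. Assumption 1 gives
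$$\mathbb E[1_{\mathcal A^c}\log f'(X')]\le\mathbb E[1_{\mathcal A^c}\log f(X)]+\vartheta\log(1/\vartheta).$$
Add the two bounds and use $\vartheta\log(e/\vartheta)\le\vartheta\log(1/\eta)+\eta$. ∎

### 3.3. Proof of main theorem

*Choice of parameters.* Put $\epsilon_0=10^{-4}$, $M'=4M/\varepsilon$ and $M_0'=2M_0/\varepsilon$. Let $s=C_2q$, with $C_2\ge1$ fixed below. With $c_1$ from Lemma 4.5, set $t_*=c_1(1+s/N)^{-1/2}$. Choose a power of two $n$ such that $t=nh\in(t_*/2,t_*]$.

Let $\rho\asymp t^2/\kappa$ be as in Proposition 4.7. Define $\eta\in(0,1/e)$ by $\eta\log(1/\eta)=\epsilon_0\rho$.

Since $q\ge1$ and $\kappa\le e^q$, we have $1/\eta\lesssim\rho^{-2}\lesssim e^{2q}s^2$, with constants independent of $C_2$. Also $M_0'\le2e^q$ and $\log M'\le2e^q$. We can therefore fix $C_2$ so large that
$$6M_0'e^{-s}\le\min\{\eta,\ \epsilon_0/\log M'\}.\tag{3.3}$$
Now $\rho\asymp1/\kappa_q$ and $1/\eta\asymp\kappa_q\log(2\kappa_q)$. For $c$ small and $C$ large, (2.5) ensures that $n$ exists, that $e^{-N/4}\le\eta$, and that Proposition 4.4 applies with this $\eta$.

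We then have three estimates.

1. By Proposition 4.4,
$$\mathbb E_\mu e^{\mathcal E/\eta}\le2.\tag{3.4}$$
Moreover, the set $\mathcal B=\{r^2>4(N+s)\}\cup\{\mathcal E>\epsilon_0\}$ satisfies $\mu(\mathcal B)\le3e^{-s}$. In case (a), use Lemma 4.1 and Markov's inequality, applying Proposition 4.4 with its smallest admissible parameter. In cases (b) and (c), Lemma 4.2 shows that $\mathcal E\le\epsilon_0$ wherever $r^2\le4(N+s)$, so Lemma 4.1 suffices.

2. By Lemma 4.5,
$$\mathbb P(\mathcal A^c\mid y_0,I)\le1_{\{|V|^2<N/4\}}+1_{\{Z\in\mathcal B\}}+\mathcal E(Z)\wedge1+\mathbb E[\mathcal E(Z')\wedge1\mid y_0,I].\tag{3.5}$$

3. By Proposition 4.7, assumption 3 of Proposition 3.1 holds. Its other two assumptions follow from (2.3) and (3.1).

*One transition.* Let the current law have density $f\le M'$ and relative entropy $D$. Put $\delta=\mathbb P(Z\in\mathcal B)+\mathbb P(Z'\in\mathcal B)$.

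The relative entropy of $\mathbb P$ with respect to $\bar{\mathbb P}$ is $D$. As in the relative entropy method [23], the entropy inequality transfers the equilibrium bound (3.4) to $\mathbb P$. Using (2.3), it gives
$$\mathbb E\,\mathcal E(Z)\le\eta(D+1),\qquad\mathbb E\,\mathcal E(Z')\le\eta(D+1).$$
The velocity $V$ is Gaussian and independent of $X$, and $\mathbb P(|V|^2<N/4)\le e^{-N/4}\le\eta$. Hence (3.5) yields
$$\mathbb P(\mathcal A^c)\le\eta+\delta+2\eta(D+1).$$
We also have $\mathcal E\wedge1\le\epsilon_0+1_{\mathcal B}$ and $\mathbb E\log^+f(X)\le D+1$. A second use of (3.5) gives
$$\mathbb E[1_{\mathcal A^c}\log^+f(X)]\le(\eta+2\epsilon_0)(D+1)+2\delta\log M'.$$

*Mixing to fixed accuracy.* Consider any family satisfying the hypotheses with $(M',M_0')$ in place of $(M,M_0)$. Both density bounds are preserved by $P$. By (2.3), the average of $\delta$ over the family is therefore at most $2M_0'\mu(\mathcal B)\le6M_0'e^{-s}$ at every time.

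Let $\bar D_k$ be the average relative entropy after $k$ transitions. Insert the last two displays in (3.2), average, and use (3.3) and $\eta\le\epsilon_0\rho$. We obtain
$$\bar D_{k+1}\le(1-\rho)\bar D_k+\epsilon_0\rho(5\bar D_k+11)\le(1-\rho/2)\bar D_k+\rho/200.$$
Thus $\bar D_k\le e^{-\rho k/2}\log M'+1/100$. By Pinsker's inequality, the average total variation distance is at most $1/10$ after
$$k_0=\lceil2\rho^{-1}\log(100\log M')\rceil$$
transitions.

*Mixing to accuracy $\varepsilon$.* Return to the given family. Put $d_\omega=\|\nu_\omega P^k-\pi\|_{\rm TV}$, and suppose that $d=\sum\alpha_\omega d_\omega>\varepsilon$. Write
$$\nu_\omega P^k-\pi=d_\omega(\nu_\omega^+-\nu_\omega^-),$$
where $\nu_\omega^\pm$ are probability measures with $d_\omega\nu_\omega^+\le\nu_\omega P^k$ and $d_\omega\nu^-_\omega\le\pi$.

Retain the indices with $d_\omega\ge\varepsilon/4$, and weight them proportionally to $\alpha_\omega d_\omega$. The normalizing constant is at least $3\varepsilon/4$. Hence both families $(\nu_\omega^\pm)$ satisfy the bounds $(M',M_0')$.

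After $k_0$ further transitions, the average distance is therefore at most $2d/10+\varepsilon/4\le d/2$. The distance is nonincreasing in $k$, so $k_0\lceil\log_2(1/\varepsilon)\rceil$ transitions suffice. ∎

### 3.4. Proof of the corollaries

For Corollary 2.5, take a family with one member and $M_0=M$. Then $q=\widetilde O(N)$ and $\kappa_q=\widetilde O(\kappa)$. Apply case (b) or (c), noting that $\kappa^{1/2}N^{1/4}\le\kappa+N^{1/2}$.

It remains to check the example. The log-Sobolev inequality implies $\operatorname{Cov}(\pi)\preceq\kappa\,\mathrm{Id}$, so the differential entropy of $\pi$ is at most $\frac N2\log(18\kappa)$. It is also at least $-\log\pi(x^*)$. Hence $\pi(x)\ge(18\kappa)^{-N/2}e^{-|x-x^*|^2/2}$, and $\mathrm N(x^*,\mathrm{Id})\le(3\kappa)^{N/2}\pi$.

For Corollary 2.6, the ball of radius $R=2\sqrt{N\kappa/\varepsilon}$ about the mean has mass at least $1-\varepsilon/4$. It meets at most $n_*=(2R/\sigma+2)^N$ cubes. Put $M=4n_*/\varepsilon$. The cubes with $\pi(B)<1/M$ then have total mass at most $\varepsilon/2$. The remaining cubes, with renormalized weights, form a family with $M_0=2$. Apply case (a) with accuracy $\varepsilon/2$. ∎

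## 4. Key estimates

Section 4.1 collects elementary bounds, and Section 4.2 proves the exponential moment estimate. Sections 4.3 and 4.4 establish asymptotic independence and hypercontractivity. In these four subsections Assumption 2.1 holds and $h\le1$. Section 4.5 proves Theorem 2.7.

### 4.1. Technical lemmas

**Lemma 4.1.** *We have $\mathbb E_\mu e^{r^2/4}\le2^N$. Consequently:*

- $\mu(r^2>4(N+s))\le e^{-s}$ *for $s\ge0$;*
- $\|r\|_p\lesssim\sqrt N$ *for $1\le p\le N$;*
- $\|r^21_{\{r^2>8N\}}\|_p\lesssim p$ *for $p\ge1$.*

*Proof.* The measure $\pi$ has Gaussian tails and $g$ grows at most linearly, so we may integrate by parts. For integers $j\ge1$,
$$\mathbb E_\pi|g|^{2j}=\mathbb E_\pi\operatorname{div}(|g|^{2j-2}g)\le(N+2j-2)\,\mathbb E_\pi|g|^{2j-2}.$$
The moments of $|g|^2$ are thus at most those of a $\chi^2_N$ variable, and $\mathbb E_\pi e^{|g|^2/4}\le2^{N/2}$. The same bound holds for the independent variable $|v|^2$. The consequences follow from Markov's inequality. ∎

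By (1.1), $r(\Phi^{\pm1}z)\le(1+Ch)r(z)$. Hence, for $|i|\le1/h$,
$$r(\Phi^iz)\lesssim r(z),\qquad|x_{i+1}-x_i|\lesssim h\,r(z).\tag{4.1}$$
Writing $v$ and $v'$ in terms of $x$ and $x'$ gives
$$\Delta=\mathcal T(x,x')+\tfrac{h^2}8\big(|g(x')|^2-|g(x)|^2\big).\tag{4.2}$$
Here, with $u=x'-x$,
$$\mathcal T(x,x')=U(x')-U(x)-\tfrac12u\cdot\big(g(x)+g(x')\big)=-\tfrac12\int_0^1\lambda(1-\lambda)\nabla^3U(x+\lambda u)[u,u,u]\,d\lambda.$$

**Lemma 4.2 (Deterministic bounds).** *We have $|\Delta|\lesssim h^2r^2$, $\mathcal E\lesssim hr^2$ and $\mathcal E\lesssim h^2(r^2+r^3)$. Under Assumption 2.2, $\mathcal E\lesssim h^2r^2$.*

*Proof.* Along a trajectory, the last term of (4.2) telescopes and contributes $O(h^2r^2)$. The first three claims follow from (4.1) and $|\mathcal T|\lesssim|u|^2\wedge|u|^3$.

For the last claim, put $\Lambda_l(\xi)=\int_{-\infty}^\xi\chi_l\in[0,\Gamma]$ and $d_{i,l}=\theta_l\cdot(x_{i+1}-x_i)$. Assumption 2.2 gives
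$$|\mathcal T(x_i,x_{i+1})|\le\tfrac18\sum_ld_{i,l}|d_{i,l}|\,\big(\Lambda_l(\theta_l\cdot x_{i+1})-\Lambda_l(\theta_l\cdot x_i)\big).$$
Sum by parts in $i$. The boundary terms are $O(h^2r^2)$, since $\sum_ld_{i,l}^2\le|x_{i+1}-x_i|^2$. Each of the $O(1/h)$ interior terms is at most
$$\Gamma\sum_l(|d_{i,l}|+|d_{i-1,l}|)\,|d_{i,l}-d_{i-1,l}|\lesssim hr\cdot h^2r.$$
Here we used the Cauchy–Schwarz inequality and $x_{i+1}-2x_i+x_{i-1}=-h^2g(x_i)$. ∎

### 4.2. Exponential moments of the energy error

The next lemma is the counterpart of the moment estimates in [19, Section 4.2]. The comparison with the exact flow follows Chen and Gatmiry [10]. What we need in addition is linear growth in $p$.

**Lemma 4.3 (One step).** *If $h^2\sqrt N\le1$, then $\|\Delta\|_p\lesssim p\,h\,(h^2\sqrt N+h)$ for all $p\ge2$.*

*Proof.* By Lemmas 4.1 and 4.2, the set $\{r^2>8N\}$ contributes $O(ph^2)$. Suppose from now on that $r^2\le8N$.

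Let $(\xi_t,\zeta_t)$, $0\le t\le h$, be the exact Hamiltonian trajectory from $(x,v)$, and put $G_t=g(\xi_t)$. Along it, $r^2\le64N$. Define
$$\Xi(x,v)=\Big(|\nabla^3U[v,v,v]|+|\nabla^3U[v,v]|+|g\cdot\nabla^2U\,v|\Big)1_{\{r^2\le64N\}},$$
$$\bar\Xi=\sqrt N+\frac1h\int_0^h\Xi(\xi_t,\zeta_t)\,dt.$$
We have $\dot G=\nabla^2U\zeta$ and $\ddot G=\nabla^3U[\zeta,\zeta]-\nabla^2U\,G$. Therefore
$$|\zeta_t|+|G_t|+|\dot G_t|\lesssim\sqrt N,\qquad\int_0^h\big(|\ddot G|+|G\cdot\dot G|\big)\lesssim h\bar\Xi.$$
We show that $|\Delta|\lesssim h^3\bar\Xi$, and then estimate $\bar\Xi$.

*Replacing $x'$ by $\xi_h$.* Let $F(y)$ be the right-hand side of (4.2) with $y$ in place of $x'$. Then
$$\nabla F(y)=\tfrac12\mathcal R(y)+\tfrac{h^2}4\nabla^2U(y)g(y),\qquad\mathcal R(y)=g(y)-g(x)-\nabla^2U(y)(y-x).$$
At the endpoint of the exact trajectory,
$$\mathcal R(\xi_h)=\int_0^h\big[\dot G_t-\dot G_h+\nabla^2U(\xi_h)(\zeta_h-\zeta_t)\big]dt=O(h^2\bar\Xi).$$
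Also $|x'-\xi_h|=|\int_0^h(h-t)(G_t-G_0)dt|\lesssim h^3\sqrt N$, and $\|\nabla\mathcal R(y)\|\le\gamma|y-x|$. So on the segment from $\xi_h$ to $x'$ we have $|\nabla F|\lesssim h^2\bar\Xi+h^4N\lesssim h^2\bar\Xi$. It follows that
$$|\Delta-F(\xi_h)|\lesssim h^5\sqrt N\,\bar\Xi\le h^3\bar\Xi.$$

*Estimating $F(\xi_h)$.* Its second term is $\frac{h^2}4\int_0^hG\cdot\dot G=O(h^3\bar\Xi)$. Its first term is
$$\mathcal T(x,\xi_h)=\int_0^h\Big(G_t-\frac{G_0+G_h}2\Big)\cdot\zeta_t\,dt=\frac12\iint_{[0,h]^2}\operatorname{sgn}(t-\lambda)\,\dot G_\lambda\cdot\zeta_t\,d\lambda\,dt.$$
Insert the expansion
$$\zeta_t=\zeta_\lambda-(t-\lambda)G_\lambda-\tfrac12(t-\lambda)^2\dot G_\lambda+O(h^3\bar\Xi),$$
and consider its four terms in order.

- The first gives $\frac12\int(h-2\lambda)\dot G\cdot\zeta\,d\lambda=-\frac12\int\lambda(h-\lambda)\big(\nabla^3U[\zeta,\zeta,\zeta]-2G\cdot\dot G\big)d\lambda$, which is $O(h^3\bar\Xi)$.
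- The second gives $-\frac12\iint|t-\lambda|\,G_\lambda\cdot\dot G_\lambda=O(h^3\bar\Xi)$.
- The third would vanish by antisymmetry if $|\dot G_\lambda|^2$ were constant. This quantity varies by $O(\sqrt N\,h\bar\Xi)$, so the contribution is $O(h^5\sqrt N\,\bar\Xi)$.
- The remainder contributes $O(h^5\sqrt N\,\bar\Xi)$.

Since $h^2\sqrt N\le1$, this proves $|\Delta|\lesssim h^3\bar\Xi$.

*Moments.* The exact flow preserves $\mu$. By Minkowski's inequality, it suffices to show that $\|\Xi\|_p\lesssim p\sqrt N$. For $p>N$ this follows from $\Xi\lesssim N^{3/2}$.

For $p\le N$, condition on $x$ and use the Gaussian inequality $\|\phi-\mathbb E\phi\|_p\lesssim\sqrt p\,\|\nabla\phi\|_p$ [20]. Write $A=\nabla^3U(x)$ and $\Theta=|A[v,v]|$. Then
$$\mathbb E_v\Theta^2=\Big|\sum_iA[e_i,e_i]\Big|^2+2\sum_i\|A[e_i]\|_F^2\le3\gamma^2N,\qquad|\nabla_v\Theta|\le2\gamma|v|.$$
Hence $\|\Theta\|_p\lesssim\sqrt{pN}$. The cubic $A[v,v,v]$ is centered and its gradient has length $3\Theta$, so its norm is $O(p\sqrt N)$. Finally, $\|g\cdot\nabla^2U\,v\|_p\lesssim\sqrt p\,\|g\|_p\lesssim\sqrt{pN}$ by Lemma 4.1. ∎

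**Proposition 4.4 (Exponential moment).** *There is $C_0\ge1$ such that $\mathbb E_\mu e^{\mathcal E/\eta}\le2$ whenever $C_0(h^2\sqrt N+h)\le\eta\le\frac12$.*

*Proof.* Let $\ell=\lfloor1/h\rfloor$ and $\mathcal M=\mathbb E_\mu e^{\mathcal E/\eta}$. For $C_0$ large, $\mathcal M$ is finite by Lemma 4.1 and the bound $\mathcal E\lesssim hr^2$. For $C_0$ large we also have $\mathbb E_\mu e^{4\ell|\Delta|/\eta}\le2$, by Lemma 4.3 and the exponential series.

Now $\mathcal E\le\sum_{i=-\ell}^{\ell-1}|\Delta\circ\Phi^i|$. Convexity, volume preservation and the Cauchy–Schwarz inequality give
$$\mathcal M\le\max_i\mathbb E_\mu\big[e^{2\ell|\Delta|/\eta}\,e^{H-H\circ\Phi^{-i}}\big]\le\sqrt2\,\big(\mathbb E_\mu e^{2\mathcal E}\big)^{1/2}\le\sqrt{2\mathcal M}.$$
Hence $\mathcal M\le2$. ∎

### 4.3. Asymptotic independence

This is the only place where the form of the U-turn test matters.

**Lemma 4.5.** *There is $c_1\in(0,\frac14]$ such that the following holds. If $2^Kh\ge1$, $s\ge0$ and $t=nh\le c_1(1+s/N)^{-1/2}$, then for both selection rules*
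$$\mathbb P(\mathcal A^c\mid y_0,I)\le1_{\{|V|^2<N/4\}}+1_{\{r(Z)^2>4(N+s)\}}+\mathcal E(Z)\wedge1+\mathbb E[\mathcal E(Z')\wedge1\mid y_0,I].$$

*Proof.* Note that $4n\le1/h\le2^K$. We may assume that both indicators vanish, so that $t\,r(Z)\le4c_1|V|$.

By (1.1) and (4.1), within $4n$ steps of $Z$ all velocities $v_i$ and all quotients $(x_{i+1}-x_i)/h$ lie within $Ct\,r(Z)$ of $V$. For $c_1$ small, this distance is at most $|V|/4$. Any two such vectors then have a positive inner product, so no interval in this window has a U-turn.

Let $B$ be the dyadic interval of length $2n$ containing $I$, and let $B'$ be its sibling. We have shown that the orbit contains $B\cup B'$. In particular, it is closed under $j\mapsto j^*$.

By (2.1),
$$\frac{S(I,J^*)}{S(I,J)}=\frac{w_{J^*}}{w_J}\ge e^{-\mathcal E(Z')}.$$
This holds always for multinomial selection, and whenever $J\notin B$ for biased progressive selection. Under the latter rule, $J\in B$ requires that the candidate from $B'$ be refused. That has probability
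$$\big(1-w(B')/w(B)\big)^+\le1-e^{-\mathcal E(Z)}.$$
Conclude with $1-e^{-x}\le x\wedge1$. ∎

### 4.4. Hypercontractivity

For $t=nh\le\frac14$, define $QG(x)=\mathbb E\,G(x_n(x,v))$, where $v\sim\mathrm N(0,\mathrm{Id})$. This is the kernel of unadjusted HMC. We first prove a Harnack inequality of the type introduced by Wang [22]. The change of velocity in the proof is the one-shot coupling of [7, 8]; see also [10].

**Lemma 4.6 (Harnack inequality).** *There is $A_0\ge1$ such that, for all $G\ge0$ and all $x,y$,*
$$QG(x)^2\le Q(G^2)(y)\,e^{A_0|x-y|^2/t^2}.$$

*Proof.* For $j\le n$,
$$x_j=x+jhv-\sum_{i<j}c_{ij}\,g(x_i),$$
where $c_{0j}=h^2j/2$ and $c_{ij}=h^2(j-i)$ for $i\ge1$. These coefficients sum to at most $t^2/2$. Two trajectories therefore satisfy
$$|x_j-\tilde x_j|\le2(|x-\tilde x|+t|v-\tilde v|).$$
Likewise, the Jacobians $\mathsf J_j=\partial_vx_j$ satisfy $\|\mathsf J_j\|\le2t$ and $\|\mathsf J_n-t\,\mathrm{Id}\|\le t^3$.

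In particular, $v\mapsto x_n(x,v)$ is a diffeomorphism whose inverse is $\frac{16}{15t}$-Lipschitz. Define $u(v)$ by
$$x_n(y,v+u(v))=x_n(x,v).$$
Then $|u|\le3|x-y|/t$, and the two trajectories stay within $8|x-y|$ of each other. Subtracting the recursions for their Jacobians gives
$$\max_j\|\mathsf J_j-\tilde{\mathsf J}_j\|_F\le\tfrac{t^2}2\Big(\max_j\|\mathsf J_j-\tilde{\mathsf J}_j\|_F+16\gamma t|x-y|\Big).$$
Since $\nabla u=\tilde{\mathsf J}_n^{-1}(\mathsf J_n-\tilde{\mathsf J}_n)$, we obtain
$$\|\nabla u\|\le\tfrac12,\qquad\|\nabla u\|_F\le18\gamma t^2|x-y|.$$

Let $\varrho$ be the density of $v+u(v)$ with respect to the standard Gaussian. By the Cauchy–Schwarz inequality, $QG(x)^2\le Q(G^2)(y)\,\mathbb E\varrho(v)^2$. A change of variables gives
$$\mathbb E\varrho(v)^2=\mathbb E\,\frac{e^{v\cdot u+|u|^2/2}}{\det(\mathrm{Id}+\nabla u)}=\mathbb E\left[\det(\mathrm{Id}-\nabla u)\,e^{v\cdot u-|u|^2/2}\cdot\frac{e^{|u|^2}}{\det(\mathrm{Id}-(\nabla u)^2)}\right].$$
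The first factor has mean one, because $v\mapsto v-u(v)$ is a diffeomorphism. By the series for the logarithm of the determinant, the second factor is at most $\exp(|u|^2+2\|\nabla u\|_F^2)$. The bounds on $u$ complete the proof. ∎

We use the following theorem of Bobkov, Gentil and Ledoux [6, Theorem 2.1]. Under the log-Sobolev inequality of Assumption 2.1, for every bounded measurable $\psi$ and every $\lambda>0$,
$$\|e^{\mathcal H_\lambda\psi}\|_{1+\lambda/\kappa}\le\|e^\psi\|_1,\qquad\mathcal H_\lambda\psi(x)=\inf_y\Big\{\psi(y)+\frac{|x-y|^2}{2\lambda}\Big\}.\tag{4.3}$$
The connection between Harnack inequalities and $\mathcal H_\lambda$ is developed in [2].

**Proposition 4.7 (Hypercontractivity).** *Put*
$$\tau=\frac{t^2}{2A_0\kappa},\qquad a=1-\frac1{2+2\tau},\qquad b=\frac1{2+\tau},\qquad\rho=1-\frac1{a+b}.$$
*Then $\rho\asymp t^2/\kappa$. If $\eta\le\rho$ and $\mathbb E_\mu e^{\mathcal E/\eta}\le2$, then $\bar{\mathbb E}[F(X')^aF(X'')^b]\le e^\eta$ for every probability density $F$ with respect to $\pi$.*

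*Proof.* We have $a+b=1+\tau/((2+\tau)(2+2\tau))$ and $\tau\le1$. Hence $\rho\asymp\tau$ and $\rho\le\tau/4$.

Let $G$ be bounded above and away from zero. Lemma 4.6 says that $2\log QG\le\mathcal H_\lambda\log Q(G^2)$ with $\lambda=t^2/(2A_0)$. By (4.3), volume preservation and Hölder's inequality,
$$\|QG\|_{2+2\tau}^2\le\int Q(G^2)\,d\pi=\mathbb E_\mu\big[G(x)^2e^{H-H\circ\Phi^{-n}}\big]\le\|G\|_{2+\tau}^2\,\|e^{\mathcal E}\|_{1+2/\tau}.$$
Since $1+2/\tau\le1/\eta$, the last factor is at most $2^\eta$. By approximation, $\|QG\|_{2+2\tau}\le e^\eta\|G\|_{2+\tau}$ for all $G\ge0$.

The point $X''$ is the position of $\Phi^{\pm n}Z'$, where the sign is determined by $J$. Reversing time amounts to reversing the velocity. So by (2.3),
$$\bar{\mathbb E}[F(X')^aF(X'')^b]=\int F^a\,Q(F^b)\,d\pi\le\|F^a\|_{1/a}\,\|Q(F^b)\|_{2+2\tau}\le e^\eta.\qquad∎$$

### 4.5. The lower bound

*Proof of Theorem 2.7.* The obstruction is the one found for MALA in [11]. Consider a transition whose orbit has $\ell+1$ points. It uses at least $\ell\ge1$ gradient evaluations. Within the given budget there are thus at most $\sqrt N$ transitions, and each has $\ell\le\sqrt N$.

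Index the initial state of a transition by $0$. By (2.2), the index $j$ is selected with probability at most $w_j/w_0$. A union bound shows that, with probability tending to one, all transitions completed within the budget satisfy
$$|v|^2\le2N,\qquad|x\cdot v|\le2|x|\sqrt{\log N},\qquad H(x_j,v_j)-H(x,v)\le2\log N,$$
where $j$ is the selected index.

Work on this event and suppose that $|x|^2\le N/2$. Identity (2.4), which follows from (4.2) for every $h$, gives
$$|x_j|^2-|x|^2\le16h^{-2}\log N.$$
For $h\ge2$, this is at most $4\log N$.

For $h<2$, write $\cos\theta=1-h^2/2$. Then
$$x_j=\cos(j\theta)\,x+h\,\frac{\sin j\theta}{\sin\theta}\,v,\qquad\Big|\frac{\sin j\theta}{\sin\theta}\Big|\le\ell.$$
Combining the two estimates, and bounding a minimum by a geometric mean, gives
$$|x_j|^2-|x|^2\le2\ell h|x\cdot v|+\min\{2\ell^2h^2N,\ 16h^{-2}\log N\}\le12\,\ell\sqrt{N\log N}.$$
The final bound therefore holds for every $h$. By induction over the transitions, the total increase of $|x|^2$ is at most $12N/50<N/4$. ∎

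## 5. Conclusion

We have shown that NUTS reaches equilibrium from a cold start in $\widetilde O(\kappa)$ transitions, for smooth targets that satisfy a log-Sobolev inequality. Under Assumption 2.2, with $\kappa$ and the maximal trajectory duration fixed, the cost is $N^{1/2}$ gradient evaluations up to logarithms, and this is optimal. From a typical small cube, the exponent improves to the value $1/4$ found in [9] for the standard Gaussian. Several questions remain open.

- Without Assumption 2.2, the cold-start exponent lies between $1/2$ and $3/4$. We do not know its value.
- Our bound is diffusive in $\kappa$, and our gradient count charges every transition the maximal length $2^K$. It would be useful to prove, from a cold start, the gain from long trajectories identified in [17].
- The cubes in Corollary 2.6 may be exponentially small, but exact point masses are not covered. The difficulty is that, at resonant trajectory lengths, the law of the selected position can be singular.
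- The lower bound uses an underdispersed start. An overdispersed start may allow larger steps, as (2.4) suggests.
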